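\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{taubesthm}{Theorem (Taubes)}
\newtheorem*{wittenthm}{Theorem (Witten)}
\newtheorem*{milnorthm}{Theorem (Kneser, Milnor)}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cpbar}{\overline{\mathbb{CP}}{}^{2}}

\begin{document}

\title{A Short Proof of McCarthy's Theorem on Symplectic $M^3 \times S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symplectic, connected sum, aspherical}

\begin{abstract}
McCarthy proved that a closed oriented $3$-manifold whose product with a circle
is symplectic is, apart from a summand without proper finite covers, either
$S^2\times S^1$ or irreducible and aspherical. We give a short proof which uses
no vanishing theorem and no gluing formula for Seiberg--Witten invariants. Gauge
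theory enters only through the fact that the first Chern class of a symplectic
$4$-manifold with $b_2^+\ge 2$ has a finite orbit under orientation-preserving
diffeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

If a closed oriented $3$-manifold $M$ fibers over the circle, then $M\times S^1$
is symplectic \cite{th}. Taubes asked about the converse. A fibered $M$ is either
$S^2\times S^1$ or is covered by $\R^3$, and in the second case it is irreducible
and aspherical. McCarthy \cite{mc} derived this alternative from the symplectic
hypothesis alone, up to a summand which finite covers cannot detect. The purpose
of this note is to simplify the proof of his theorem.

\begin{theorem}[McCarthy]
\label{thm:main}
Suppose that $M$ is a closed connected oriented $3$-manifold and that
$M\times S^1$ carries a symplectic form. Then $M=A\# B$, where
\begin{enumerate}
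\item[(i)] $b_1(A)\ge 1$;
\item[(ii)] $A$ is diffeomorphic to $S^2\times S^1$, or is irreducible and
aspherical;
\item[(iii)] every connected finite cover of $B$ has degree one.
\end{enumerate}
These conditions determine $A$ and $B$ up to orientation-preserving
diffeomorphism.
\end{theorem}

\begin{remark}
The earlier direct proofs set Taubes' nonvanishing theorem \cite{t} against a
vanishing theorem for the Seiberg--Witten invariants of a finite cover. McCarthy
uses \cite[Lemma 5.1]{fs}, which rests on the blow-up formula, and hence on gluing
solutions of the Seiberg--Witten equations. Bowden \cite{b}, who also treats
nontrivial circle bundles, uses a vanishing theorem from monopole Floer homology.

We keep Taubes' theorem, but dispense with the vanishing theorem and the gluing
theory behind it. What is needed instead is the finiteness of the set of basic
classes, a foundational fact which the Fintushel--Stern lemma also requires. The
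computations of the signature of $M\times S^1$ and of the Betti numbers of the
cover drop out as well. The reason is that a lifted connected sum sphere has
symplectic area zero, which forces $b_2^+\ge2$ as soon as the lift is
homologically nontrivial.
\end{remark}

\begin{remark}
There are also two much longer routes. Friedl and Vidussi \cite{fv} answered
Taubes' question affirmatively, and Theorem~\ref{thm:main} follows with $B=S^3$.
A preprint of Lambert-Cole \cite{lc} approaches adjunction inequalities, of which
Lemma~\ref{lem:sphere} below is a case, without gauge theory. It goes through
Auroux's branched covers, trisections and the slice--Bennequin inequality. We use
neither of these works, nor geometrization.
\end{remark}

Section~\ref{sec:summands} shows that in any splitting $M=A\#B$ one summand has no
proper finite cover. Section~\ref{sec:main} combines this with the prime
decomposition to obtain Theorem~\ref{thm:main}.

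\section{Constraints on the Summands of $M$}
\label{sec:summands}

All manifolds are smooth, and homology and cohomology have real coefficients. A
\emph{proper finite cover} is a connected cover of finite degree at least two. A
symplectic $4$-manifold $(X,\omega)$ is understood to be closed, connected and
oriented by $\omega\wedge\omega$. We identify $H^2(X)$ with $H_2(X)$ by
Poincar\'e duality, and write $c_1(\omega)$ for the first Chern class of a
compatible almost complex structure. The blow-up $X\#\cpbar$ again carries a
symplectic form inducing its orientation \cite[Section 7.1]{ms}.

A \emph{basic class} is the first Chern class of a spin$^c$ structure with nonzero
Seiberg--Witten invariant. We need just two statements about these classes, from
\cite{t} and \cite{w} respectively; for the second, see also \cite{mo}.

\begin{taubesthm}
If $(Y,\omega)$ is a symplectic $4$-manifold with $b_2^+(Y)\ge2$, then
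$c_1(\omega)$ is a basic class.
\end{taubesthm}

\begin{wittenthm}
A closed connected oriented $4$-manifold with $b_2^+\ge2$ has only finitely many
basic classes.
\end{wittenthm}

Since $f^*c_1(\omega)=c_1(f^*\omega)$ for a diffeomorphism $f$, it follows that
for every symplectic $4$-manifold $(Y,\omega)$ with $b_2^+(Y)\ge 2$,
\begin{equation}
\label{eq:finite}
\text{the set }\{f^*c_1(\omega) : f\in\operatorname{Diff}^+(Y)\}
\text{ is finite.}
\end{equation}

\begin{lemma}
\label{lem:sphere}
Let $S$ be an embedded oriented $2$-sphere in a symplectic $4$-manifold
$(X,\omega)$. If $S\cdot S=0$ and $\int_S\omega=0$, then $[S]=0$ in $H_2(X)$.
\end{lemma}

\begin{remark}
The statement is known: it follows from \cite{fs} and \cite{t}, and \cite{l}
contains stronger results. The idea of tubing copies of $S$ to an exceptional
sphere, so as to produce infinitely many basic classes, comes from Fintushel and
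Stern \cite{fs}; compare Kotschick \cite{k2}. Reflections in spheres of square
$-1$ are also standard \cite{fm}, and are applied to symplectic canonical classes
in \cite{ll}. The point here is that Taubes' theorem applies to the blow-up
itself, so the invariants of two different manifolds never have to be compared.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:sphere}]
Suppose that $s=[S]$ is nonzero. If $b_2^+(X)$ were $1$, the orthogonal complement
of $[\omega]$, a class of positive square, would be negative definite. But this
complement contains $s$, and $s\cdot s=0$. Hence $b_2^+(X)\ge2$.

Form $Y=X\#\cpbar$ away from a tubular neighborhood $S\times D^2$ of $S$, and let
$c$ be the first Chern class of a symplectic form inducing the orientation of $Y$.
Then $b_2^+(Y)\ge2$ and $H_2(Y)=H_2(X)\oplus\R e$, where $e$ is the class of the
exceptional sphere. For $n\ge1$, join the exceptional sphere by $n$ thin tubes to
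$n$ disjoint parallel copies of $S$, respecting orientations. The result is an
embedded sphere $E_n$ whose class $e_n=e+ns$ has square $-1$.

A closed tubular neighborhood $N$ of $E_n$ is a disk bundle of Euler number $-1$.
We may therefore identify it with the unit ball of $\C^2$ blown up at the origin.
Complex conjugation preserves the orientation of $N$ and reverses that of $E_n$.
On $\partial N=S^3$ it is an element of the connected group $SO(4)$. So it extends
to some $f_n\in\operatorname{Diff}^+(Y)$ which is the identity outside the union
$N'$ of $N$ and a collar. Since $\partial N'$ is a $3$-sphere, $H_2(Y)$ is the
orthogonal sum of $\R e_n$ and $H_2(Y\setminus N')$. The map $f_n$ negates the
first summand and fixes the second. Thus
\[
f_n^*c-c=2(c\cdot e_n)\,(e+ns).
\]
The integer $c\cdot e_n$ is odd, because the integral first Chern class reduces to
$w_2(Y)$ and $e_n\cdot e_n$ is odd. As $e$ and $s$ are linearly independent, the
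right-hand sides are nonzero vectors on pairwise distinct lines. The classes
$f_n^*c$ are therefore all different, which contradicts \eqref{eq:finite}.
\end{proof}

\begin{lemma}
\label{lem:summand}
Let $M=A\#B$ be a closed connected oriented $3$-manifold such that $M\times S^1$
carries a symplectic form $\omega$. Then $A$ and $B$ do not both have proper
finite covers.
\end{lemma}

\begin{remark}
Passing to a cover in which the connected sum sphere no longer separates is
McCarthy's idea \cite{mc}, a variant of Kotschick's covering trick
\cite{k1,kmt}. The version below is symmetric in $A$ and $B$ and needs no
assumption on Betti numbers.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:summand}]
Write $M=A_0\cup_\Sigma B_0$, where $A_0$ and $B_0$ are the complements of open
balls in $A$ and $B$. Suppose that $A$ and $B$ have connected covers of finite
degrees $p\ge2$ and $q\ge2$. Deleting the preimages of the balls gives connected
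covers $\tilde A_0\to A_0$ and $\tilde B_0\to B_0$. These have $p$ and $q$
boundary spheres respectively, each identified with $\Sigma$ by the projection.

Take copies $A_1,\dots,A_q$ of $\tilde A_0$ and copies $B_1,\dots,B_p$ of
$\tilde B_0$. For all $i$ and $j$, glue the $i$th boundary sphere of $A_j$ to the
$j$th boundary sphere of $B_i$, using these identifications. This produces a
connected cover $\tilde M\to M$ of degree $pq$, and $\omega$ pulls back to a
symplectic form $\tilde\omega$ on $\tilde M\times S^1$.

Consider the sphere $S=(A_1\cap B_1)\times\{1\}$ in $\tilde M\times S^1$. Rotating
the circle moves $S$ off itself, so $S\cdot S=0$. It projects diffeomorphically to
$\Sigma\times\{1\}$, which bounds $A_0\times\{1\}$, so $\int_S\tilde\omega=0$ by
Stokes' theorem. On the other hand, a loop $\gamma$ running through
$A_1,B_1,A_2,B_2$ in turn and back to $A_1$ crosses $A_1\cap B_1$ exactly once.
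Hence $S\cdot(\gamma\times S^1)=\pm1$ and $[S]\neq0$. This contradicts
Lemma~\ref{lem:sphere}.
\end{proof}

\section{The Main Theorem}
\label{sec:main}

In this section $3$-manifolds are closed, connected and oriented. Such a manifold
is \emph{prime} if it is not $S^3$ and each of its connected sum splittings has
$S^3$ as a summand. It is \emph{irreducible} if each embedded $2$-sphere in it
bounds a ball. As in \cite{mc}, we use the following classical facts, which can be
found in \cite{mi}. The last is a consequence of the sphere theorem.

\begin{milnorthm}
\leavevmode
\begin{enumerate}
\item[(a)] Every $3$-manifold is a finite connected sum of primes, $S^3$ being the
empty sum. The primes are unique up to order and orientation-preserving
diffeomorphism.
\item[(b)] The primes are $S^2\times S^1$ and the irreducible $3$-manifolds other
than $S^3$.
\item[(c)] An irreducible $3$-manifold with infinite fundamental group is
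aspherical.
\end{enumerate}
\end{milnorthm}

Recall also that $b_1$ is additive under connected sum. If a manifold has
$b_1\ge1$, its fundamental group maps onto $\mathbb Z$, so this group is infinite
and the manifold has a connected double cover.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The symplectic form has a nonzero class in
$H^2(M\times S^1)\cong H^2(M)\oplus H^1(M)$. Both summands have dimension
$b_1(M)$, so $b_1(M)\ge1$. By (a) we can write $M=P_1\#\cdots\#P_r$ with each
$P_i$ prime and $b_1(P_1)\ge1$. Put $A=P_1$ and $B=P_2\#\cdots\#P_r$. Then (i)
holds, and (ii) follows from (b) and (c). Since $A$ has a connected double cover,
Lemma~\ref{lem:summand} gives (iii).

For uniqueness, note that (iii) forces $b_1(B)=0$. Thus $P_1$ is the only one of
the $P_i$ with positive first Betti number. Suppose that $M=A'\#B'$ also satisfies
(i)--(iii). Then $b_1(A')\ge1$, and $A'$ is prime by (b). So $A'$, together with
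the prime summands of $B'$, gives a prime decomposition of $M$. By (a), $A'$ is
$P_1$ and the prime summands of $B'$ are $P_2,\dots,P_r$. Hence $A'\cong A$ and
$B'\cong B$ as oriented manifolds.
\end{proof}

\begin{thebibliography}{KMT}

\bibitem[B]{b} J. Bowden, \emph{The topology of symplectic circle bundles},
Trans. Amer. Math. Soc. \textbf{361} (2009), 5457--5468.

\bibitem[FS]{fs} R. Fintushel and R. J. Stern, \emph{Immersed spheres in
$4$-manifolds and the immersed Thom conjecture}, Turkish J. Math. \textbf{19}
(1995), 145--157.

\bibitem[FV]{fv} S. Friedl and S. Vidussi, \emph{Twisted Alexander polynomials
detect fibered $3$-manifolds}, Ann. of Math. (2) \textbf{173} (2011), 1587--1643.

\bibitem[FM]{fm} R. Friedman and J. W. Morgan, \emph{On the diffeomorphism types
of certain algebraic surfaces. I, II}, J. Differential Geom. \textbf{27} (1988),
297--369, 371--398.

\bibitem[K1]{k1} D. Kotschick, \emph{On connected sum decompositions of algebraic
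surfaces and their fundamental groups}, Internat. Math. Res. Notices (1993),
179--182.

\bibitem[K2]{k2} D. Kotschick, \emph{Orientations and geometrisations of compact
complex surfaces}, Bull. London Math. Soc. \textbf{29} (1997), 145--149.

\bibitem[KMT]{kmt} D. Kotschick, J. W. Morgan and C. H. Taubes,
\emph{Four-manifolds without symplectic structures but with nontrivial
Seiberg--Witten invariants}, Math. Res. Lett. \textbf{2} (1995), 119--124.

\bibitem[LC]{lc} P. Lambert-Cole, \emph{Symplectic trisections and the adjunction
inequality}, preprint, arXiv:2009.11263.

\bibitem[L]{l} T.-J. Li, \emph{Smoothly embedded spheres in symplectic
$4$-manifolds}, Proc. Amer. Math. Soc. \textbf{127} (1999), 609--613.

\bibitem[LL]{ll} T.-J. Li and A.-K. Liu, \emph{Uniqueness of symplectic canonical
class, surface cone and symplectic cone of $4$-manifolds with $b^+=1$},
J. Differential Geom. \textbf{58} (2001), 331--370.

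\bibitem[Mc]{mc} J. D. McCarthy, \emph{On the asphericity of a symplectic
$M^3\times S^1$}, Proc. Amer. Math. Soc. \textbf{129} (2001), 257--264;
arXiv:math/9807088.

\bibitem[MS]{ms} D. McDuff and D. Salamon, \emph{Introduction to Symplectic
Topology}, 3rd ed., Oxford University Press, 2017.

\bibitem[Mi]{mi} J. Milnor, \emph{A unique decomposition theorem for
$3$-manifolds}, Amer. J. Math. \textbf{84} (1962), 1--7.

\bibitem[Mo]{mo} J. W. Morgan, \emph{The Seiberg--Witten Equations and
Applications to the Topology of Smooth Four-Manifolds}, Mathematical Notes 44,
Princeton University Press, 1996.

\bibitem[T]{t} C. H. Taubes, \emph{The Seiberg--Witten invariants and symplectic
forms}, Math. Res. Lett. \textbf{1} (1994), 809--822.

\bibitem[Th]{th} W. P. Thurston, \emph{Some simple examples of symplectic
manifolds}, Proc. Amer. Math. Soc. \textbf{55} (1976), 467--468.

\bibitem[W]{w} E. Witten, \emph{Monopoles and four-manifolds}, Math. Res. Lett.
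\textbf{1} (1994), 769--796.

\end{thebibliography}

\end{document}
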